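\documentclass[12pt]{amsart}

\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bP{{\mathbb P}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cS{{\mathcal S}}
\newcommand\tH{{\widetilde H}}
\newcommand\tR{{\widetilde R}}
\renewcommand\div{{\rm div}}
\newcommand\Aut{{\rm Aut}}
\newcommand\Cl{{\rm Cl}}
\newcommand\GL{{\rm GL}}
\newcommand\PGL{{\rm PGL}}
\newcommand\Pic{{\rm Pic}}

\numberwithin{equation}{section}

\title[A short proof of Brion's theorem]
{A short proof of Brion's theorem on linear automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let a linear algebraic group act on a normal projective variety.
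Brion proved that the automorphisms which fix all its rational
invariants form a linear algebraic group. We give a short proof,
the same in all characteristics, in which one determinant
computation produces an invariant ample class on the variety itself.
The method also yields Brion's theorem on actions whose general
orbits have codimension one.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

Let $X$ be a normal projective variety over an algebraically closed
field $k$. Identifying automorphisms with their graphs makes $\Aut(X)$
an open subset of the Hilbert scheme of $X \times X$. With its reduced
structure, it is a group scheme locally of finite type
(see \cite{Gro61}), possibly with infinitely many components.
When a linear algebraic group has a dense orbit in $X$, however,
$\Aut(X)$ is itself linear algebraic. This was shown by Fu and Zhang
for complex manifolds (see \cite[Thm.~1.2]{FZ}) and by Brion in general
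(see \cite[Thm.~1]{Br18}). Brion then extended it to arbitrary
actions, as follows (see \cite[Thm.~1]{Br21}).

\begin{theorem}[Brion]\label{thm:rel}
Suppose that $X$ is a normal projective variety and that $G$ is
a linear algebraic subgroup of $\Aut(X)$. Put $K := k(X)^G$.
Then the automorphisms of $X$ which fix every element of $K$ form
a closed subgroup $\Aut_K(X)$ of $\Aut(X)$, and this subgroup
is linear algebraic.
\end{theorem}

The purpose of this note is to give a simpler proof. The earlier
proofs known to us, including those for $K = k$, all obtain
an invariant \emph{big} line bundle from the Tits fibration,
which sends a point to an infinitesimal part of its stabilizer.
In \cite{Br21}, this takes several equivariant birational
modifications, a study of the generic fiber of the rational quotient,
a Galois base change followed by descent, Frobenius kernels
in positive characteristic, and the results of \cite{Br18} on the
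Tits fibration and on stabilizers of big line bundles. A shortcut
in characteristic zero is given at the end of \cite[\S 2]{Br21};
it relies on equivariant resolution of singularities and on the
theorem of Fu and Zhang.

We use none of these, and construct an invariant \emph{ample} class
directly on $X$. The conjugates of $G^0$ under $A := \Aut_K(X)$
generate a connected linear algebraic group $H$. A dimension count
shows that every $H$-stable prime divisor has a finite $A$-orbit.
The main point (Lemma \ref{lem:key}) is that some ample class differs
from an $H$-stable divisor by a class having a finite $A$-orbit.
So this ample class has a finite orbit too, and we sum over the orbit.

The plan of finding an invariant line bundle with some positivity,
after enlarging $G^0$ to a normal subgroup, comes from
\cite{FZ,Br18,Br21}. The proof of Lemma \ref{lem:key} also uses
a device familiar from Clifford theory: the span of the translates
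of a simple subobject is the direct sum of some of them.
We have not seen the lemma itself in the literature.

Theorem \ref{thm:rel} is proved in Section \ref{sec:rel}.
In Section \ref{sec:full}, the same lemma gives the two other
results of \cite{Br21}:

\begin{theorem}[Brion]\label{thm:full}
In the setting of Theorem \ref{thm:rel}, suppose that the
transcendence degree of $K/k$ is $1$. Then $\Aut(X)$ is of finite type.
It is linear algebraic when $G$ is connected and the genus of $K$
is not $1$.
\end{theorem}

\begin{corollary}[Brion]\label{cor:surface}
If a connected linear algebraic group acts non-trivially on a normal
projective surface $X$, then $\Aut(X)$ is of finite type.
If this group is not linear, then $X$ is birational to the product
of $\bP^1$ and an elliptic curve.
\end{corollary}

Earlier special cases are due to Fu and Zhang
(see \cite[Appl.~1.4]{FZ}) and, for smooth rational surfaces,
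to Harbourne (see \cite[Cor.~1.4]{Harbourne}).

\medskip

\noindent
{\bf Notation and conventions.}
There is no restriction on the characteristic of $k$. Varieties are
integral, closed subgroups carry their reduced structure, and linear
algebraic groups are smooth but need not be connected. We write $G^0$
for the identity component of $G$, and $\bP(W)$ for the space of lines
in $W$. As $X$ is normal, $\Pic(X)$ is a subgroup of the group
$\Cl(X)$ of Weil divisor classes. Besides the basic theory of linear
algebraic groups, for which we refer to \cite{Humphreys}, the proof of
Theorem \ref{thm:rel} uses four classical facts.

\begin{enumerate}

\item[(a)] \emph{Let $L$ be very ample, and embed $X$ in $\bP(W)$,
where $W := H^0(X,L)^*$. Then the stabilizer $\Aut(X,[L])$ of the class
of $L$ is closed in $\Aut(X)$ and isomorphic to the stabilizer of $X$
in $\PGL(W)$. In particular, it is linear algebraic.}
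Indeed, the latter stabilizer maps to $\Aut(X)$ with trivial
scheme-theoretic kernel and with image $\Aut(X,[L])$.

\item[(b)] \emph{A connected linear algebraic group acting on $X$
acts trivially on $\Cl(X)$.} Indeed, any element $g$ lies in a Borel
subgroup, which as a variety is open in an affine space. So a rational
curve joins $g$ to the identity, and $gD$ is linearly equivalent
to $D$ for any divisor $D$ (see \cite[\S 1.6]{Fulton}).

\item[(c)] \emph{If a linear algebraic group $G$ acts on $X$,
there are a dense open $G$-stable subset $U \subset X$ and
a surjective morphism $q : U \to Z$ whose fibers are the $G$-orbits,
with $k(Z) = k(X)^G$.} This is Rosenlicht's theorem
(see \cite[Thm.~2]{Rosenlicht} or \cite[Thm.~1.1]{BGR}).
We shrink $Z$ so that it is smooth and affine, and all fibers of $q$
have dimension $\dim X - \dim Z$.

\item[(d)] \emph{A semisimple algebraic group has only finitely many
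automorphisms (as an algebraic group) modulo the inner ones}
(see \cite[Thm.~27.4]{Humphreys}).

\end{enumerate}

\section{Proof of Theorem \ref{thm:rel}}
\label{sec:rel}

We put $A := \Aut_K(X)$ and argue in three steps.

\medskip \noindent
{\bf Step 1.} The subgroup $A$ is closed in $\Aut(X)$. The groups
$a G^0 a^{-1}$, where $a \in A$, generate a connected linear algebraic
subgroup $H$, which is normal in $A$.

\begin{proof}
Let $\varphi \in k(X)$. For each point $x$ where $\varphi$ is regular,
consider the set of $a \in \Aut(X)$ such that $\varphi$ is regular
at $ax$ and $\varphi(ax) \neq \varphi(x)$. These sets are open,
and their union is the complement of the stabilizer of $\varphi$.
So this stabilizer is closed, and hence so is $A$.

Choose a very ample line bundle $L$. By (b), the groups $a G^0 a^{-1}$
lie in $\Aut(X,[L])$, which is linear algebraic by (a). In such a group,
any family of closed connected subgroups generates a closed connected
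subgroup (see \cite[\S 7.5]{Humphreys}).
\end{proof}

\medskip \noindent
{\bf Step 2.} Every $H$-stable prime divisor $D \subset X$ has
a finite $A$-orbit.

\begin{proof}
Let $q : U \to Z$ be as in (c), for the group $G$. If no $A$-translate
of $D$ meets $U$, then these translates are among the finitely many
components of $X \setminus U$. Otherwise we may assume that $D$ meets
$U$, since its translates are $H$-stable as well. Every non-empty fiber
of $D \cap U \to Z$ contains a $G^0$-orbit, of dimension
$\dim X - \dim Z$. As $\dim D < \dim X$, this map is not dominant.
So some non-zero $\varphi \in \cO(Z) \subset K$ vanishes on its image.
Then $D$ is a component of the divisor $\div(\varphi)$ on $X$,
and $A$ fixes this divisor.
\end{proof}

\medskip \noindent
{\bf Step 3.} It remains to relate ample classes to $H$-stable divisors.
The field $K$ plays no role here.

\begin{lemma}\label{lem:key}
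Let $H \subset \Aut(X)$ be any connected linear algebraic subgroup,
and $A \subset \Aut(X)$ any subgroup normalizing $H$. Then there are
a very ample line bundle $M$ and a Weil divisor $E$ with $H$-stable
components, such that $[E] - [M]$ has a finite $A$-orbit in $\Cl(X)$.
\end{lemma}

\begin{proof}
Embed $X$ in $\bP(W)$ by a very ample line bundle $L$. Then
$H \subset \PGL(W)$ by (a) and (b). Let $R$ be the radical of $H$,
and let $\tR \subset \tH$ be the preimages of $R \subset H$ in $\GL(W)$;
both are connected. Choose a simple quotient $V$ of the $\tH$-module $W$,
and let
\[ \rho : H \longrightarrow \PGL(V) \]
be the resulting homomorphism. By the Lie--Kolchin theorem, $\tR$ has
a non-zero weight space in $V$. The connected group $\tH$ permutes
the finitely many weight spaces, and hence stabilizes each of them.
As $V$ is simple, $\tR$ acts on it by scalars. Thus $\rho$ factors
through the semisimple group $H/R$.

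Let $\Gamma := \{ (\rho(h),h) \mid h \in H \}$, and let $N$ be the group
of elements of $\PGL(V) \times A$ which normalize $\Gamma$.
If $a \in A$ induces the same automorphism of $H/R$ as some $h_0 \in H$,
then $(\rho(h_0),a) \in N$. So (d) shows that
\begin{equation}\label{eqn:index}
\text{the image of $N$ in $A$ has finite index.}
\end{equation}

The group $\GL(V) \times \Aut(X)$ acts on the trivial vector bundle
$V \times X$, and the scalars preserve every subsheaf of
$V \otimes \cO_X$. Hence $\PGL(V) \times \Aut(X)$ acts on the set of
coherent subsheaves $\cS \subset V \otimes \cO_X$, and
$(u,a) \cdot \cS \simeq a_* \cS$. Let $\cL$ be the image of
\[ L^{-1} = \cO_X(-1) \hookrightarrow W \otimes \cO_X
\longrightarrow V \otimes \cO_X. \]
This map is $\tH$-equivariant, and it is non-zero because $X$ spans
$\bP(W)$. So $\cL$ is $\Gamma$-stable and isomorphic to $L^{-1}$.
Consequently, every $N$-translate of $\cL$ is $\Gamma$-stable and
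is the dual of a very ample line bundle.

The generic fibers of these translates are lines in $V \otimes k(X)$.
Let $F$ be their span, and choose translates $\cL_1, \ldots, \cL_r$
such that $F$ is the direct sum of their generic fibers; here $r \geq 1$.
Let $\cF \subset V \otimes \cO_X$ be the sheaf of local sections whose
generic value lies in $F$. Then $\cF$ is $N$-stable, and
\[ \cE := \cL_1 \oplus \cdots \oplus \cL_r \subset \cF \]
is an inclusion of $\Gamma$-stable coherent subsheaves of the same rank.
So the support of $\cF/\cE$ is a proper closed $H$-stable subset of $X$.
Its irreducible components are $H$-stable, since $H$ is connected.

As $X$ is normal, the torsion-free sheaf $\cF$ is locally free outside
a closed subset of codimension at least $2$. Its determinant therefore
defines a class $c_1(\cF) \in \Cl(X)$. The determinant of the inclusion
$\cE \subset \cF$ vanishes along a divisor $E$ contained in the support
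of $\cF/\cE$, and
\[ c_1(\cF) = [E] - [M], \quad \text{where} \quad
M := \cL_1^{-1} \otimes \cdots \otimes \cL_r^{-1}. \]
The components of $E$ are $H$-stable and $M$ is very ample. Finally,
$a_* \cF \simeq \cF$ for all $(u,a) \in N$, so $c_1(\cF)$ has a finite
$A$-orbit by (\ref{eqn:index}).
\end{proof}

Apply the lemma to the groups $H$ and $A$ of Step 1. By Step 2,
the class $[E]$ has a finite $A$-orbit, and hence so does $[M]$.
The sum of the classes in the orbit of $[M]$ is the class of a very
ample line bundle $M'$, and is fixed by $A$. Thus $A$ is a closed
subgroup of $\Aut(X,[M'])$, which is linear algebraic by (a).
This proves Theorem \ref{thm:rel}. \qed

\begin{remark}\label{rem:examples}
If $H$ is solvable, then $V$ is a line and $\cF \simeq \cO_X$.
The construction then just produces an $H$-stable hyperplane section,
as in Borel's fixed point theorem.

For an example with $r > 1$, let $H = \PGL_2$ act diagonally on
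$X = \bP^1 \times \bP^1$ in characteristic zero, and let $A$ be
generated by $H$ and the exchange of factors. View points of $X$
as pairs $(x,y)$ of binary linear forms up to scalars.
Take $L = \cO(1,2)$, and for $V$ the space of binary cubics.
Then $\cL$ has two translates, with fibers spanned by $xy^2$
and by $x^2y$. The fiber of $\cF$ consists of all cubics divisible
by $xy$. So $\det \cF = \cO(-2,-2)$, $M = \cO(3,3)$, and $E$ is
the diagonal.
\end{remark}

\section{Proofs of Theorem \ref{thm:full} and Corollary \ref{cor:surface}}
\label{sec:full}

We now put $A := \Aut(X)$ and $n := \dim X$. Passing from $G$ to $G^0$
replaces $K$ with a finite extension, so we assume that $G$ is connected.
As in Step 1 of Section \ref{sec:rel}, the $A$-conjugates of $G$
generate a connected linear algebraic group $H$, normal in $A$.

\medskip \noindent
{\bf Step 1.} It suffices to treat the case where $k(X)^H = K$.

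\begin{proof}
A rational function which is algebraic over $k(X)^H$ has a finite
$H$-orbit and a closed stabilizer, so it is fixed by the connected
group $H$. Therefore the subfield $k(X)^H$ of $K$ is either $K$ or $k$.
In the second case, Theorem \ref{thm:rel} applied to $H$ shows that
$A$ is linear algebraic.
\end{proof}

Now $A$ stabilizes $K$, and hence acts on the smooth projective curve
$Y$ with function field $K$. The rational map $f : X \dasharrow Y$ is
$A$-equivariant, and is defined outside a closed subset of codimension
at least $2$. Pulling back divisors thus gives an $A$-equivariant
homomorphism $f^* : \Pic(Y) \to \Cl(X)$.

\medskip \noindent
{\bf Step 2.} There is a very ample line bundle $M$ on $X$ such that
\begin{equation}\label{eqn:class}
[M] = \alpha + f^*(\delta),
\end{equation}
where $\alpha \in \Cl(X)$ has a finite $A$-orbit and $\delta \in \Pic(Y)$.

\begin{proof}
Call a prime divisor \emph{full} if it is the support of $f^*(y)$ for
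some $y \in Y$. Let $q : U \to Z$ be as in (c), for the group $H$;
then $Z$ is open in $Y$ and $q = f\vert_U$. An $H$-stable prime divisor
which meets $U$ is the closure of an orbit $q^{-1}(y)$. It is full
unless $f^*(y)$ has a component in $X \setminus U$. There are finitely
many prime divisors in $X \setminus U$, and each occurs in $f^*(y)$
for at most one $y$. So the $H$-stable prime divisors which are not full
form a finite set, and $A$ permutes this set. Now apply Lemma
\ref{lem:key}, and multiply $[M]$ and $E$ by a positive integer so that
the part of $E$ supported on full divisors is a pull-back from $Y$.
\end{proof}

\medskip \noindent
{\bf Step 3.} We distinguish cases according to the genus of $Y$.
In genus $0$, the group $\Aut(Y)$ acts trivially on $\Pic(Y)$, and in
genus at least $2$ it is finite. In both cases, (\ref{eqn:class}) shows
that $[M]$ has a finite $A$-orbit. Summing over this orbit and using (a),
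we see that $A$ is linear algebraic.

In genus $1$, we bound the degrees of graphs, as in
\cite[Prop.~2.2]{Lieberman} and \cite[Lem.~2.2]{Br18}.
Let $A_1 \subset A$ be the stabilizer of $\alpha$, and let $a \in A_1$.
Then
\[ [a^* M] - [M] = f^*(a^* \delta - \delta), \]
and $a^* \delta - \delta$ has degree $0$. The cycles $f^*(y)$ are
algebraically equivalent, being the push-forwards to $X$ of the fibers
over $Y$ of the closure of the graph of $f$. Hence, in additive notation,
$(a^* M - M) \cdot L_1 \cdots L_{n-1} = 0$ for all line bundles
$L_1, \ldots, L_{n-1}$ on $X$. So the degree of the graph of $a$
relative to $M \boxtimes M$ is
\[ (M + a^* M)^n = (2M)^n. \]
Subvarieties of a projective space with given dimension and degree
have only finitely many Hilbert polynomials (see \cite[\S 2]{Gro61}).
Thus $A_1$ lies in an open subscheme of finite type of $A$.
As $A_1$ has finite index, finitely many translates of this subscheme
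cover $A$. This proves Theorem \ref{thm:full}. \qed

\medskip \noindent
{\bf Proof of Corollary \ref{cor:surface}.}
The deduction is essentially that of \cite{Br21}. By hypothesis,
$\Aut(X)$ contains a non-trivial connected linear algebraic group,
and hence one of dimension $1$, say $G$. Its general orbits are curves,
so by (c) we have $k(X)^G = k(Y)$ for a smooth projective curve $Y$.
By Theorem \ref{thm:full}, $\Aut(X)$ is of finite type, and can fail
to be linear only if $Y$ is elliptic. For any action of a connected
solvable linear algebraic group, the function field is purely
transcendental over the field of invariants (see \cite[Thm.~1]{Popov}).
Hence $X$ is birational to $Y \times \bP^1$. \qed

\end{document}
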